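\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{A $K$-hub theorem for the Bianconi--Barab\'asi tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the preferential attachment tree of Bianconi and Barab\'asi, a new vertex links to an old one with probability proportional to its degree times its i.i.d.\ weight. The model has a condensation phase, in which a proportion $\omega>0$ of the edges goes to vertices of nearly maximal weight. We determine how many single vertices can hold a positive proportion of the $n$ edges. For every weight distribution on $(0,1)$, the largest degree is $o(n)$ in probability. The almost sure behaviour is different. For regularly varying tails, one vertex takes the whole condensate infinitely often, while the second largest degree is $o(n)$. For tails of order $\exp(-c\eps^{-\varrho})$, the largest number of vertices that simultaneously have degree of order $n$, infinitely often, is exactly $\lfloor(1+\varrho)/2\rfloor$.
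\end{abstract}

\maketitle

\section{Introduction}

In a growing network, as in a growing market, it pays to arrive early and it pays to be good. Can these two advantages give one participant a fixed share of the whole system? The standard setting for this question is the model of Bianconi and Barab\'asi~\cite{BB01}. Vertices arrive one by one and carry i.i.d.\ weights with a bounded distribution $\mu$. Each newcomer links to an older vertex, chosen with probability proportional to weight times degree.
\smallskip

When the best weights are rare enough, the model condenses: a proportion $\omega>0$ of the edges attaches to vertices whose weights approach the top of the support of $\mu$. This was predicted in~\cite{BB01} and proved by Borgs, Chayes, Daskalakis and Roch~\cite{BCDR}, who asked how these edges are shared among the best vertices. Call a vertex a \emph{hub} if it holds a positive proportion of all edges. Bianconi and Barab\'asi expected one hub, whence the name `winner-takes-all phase'. Godr\`eche and Luck~\cite{GL10} concluded from a numerical study that the number of hubs is unbounded. Dereich, Mailler and M\"orters~\cite{DMM} proved that, if $\mu$ has a regularly varying tail, then the continuous-time version of the model has no hub at a fixed large time, with high probability.
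\smallskip

A statement about a fixed time need not describe the history of a process. Bj\"ornberg, Mailler, M\"orters and Ueltschi~\cite{BMMU} showed this for the disordered Chinese restaurant process, in which tables attract customers by the same rule, but new tables open at a constant rate. There one table suffices in probability, and two are needed almost surely, as in the two cities theorem of~\cite{KLMS}. The Bianconi--Barab\'asi tree is the restaurant in which every arrival also opens a new table. For this model we ask:
\smallskip

{\it Is there a weight distribution with hubs at typical times? Do hubs keep appearing in the history of the tree? If so, how many can coexist, and how much do they take?}
\smallskip

We prove the following.
\begin{itemize}
\item For \emph{every} weight distribution on $(0,1)$ there is no hub \emph{in probability}, see Theorem~\ref{thm:A}.
\item For two classes of distributions we find the number $K$ such that, \emph{almost surely}, $K$ hubs share the entire condensate infinitely often, while $K+1$ hubs eventually never coexist, see Theorem~\ref{thm:B}.
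\end{itemize}
For regularly varying tails, the case considered in~\cite{BB01,DMM}, we find $K=1$. So the winner does take it all, along a random sequence of times. For tails of order $\exp(-c\eps^{-\varrho})$ we find $K=\lfloor(1+\varrho)/2\rfloor$. In contrast to the two-table theorem, the answer therefore depends on the distribution, takes every nonnegative integer value, and is not monotone in the thickness of the tail.
\smallskip

The mechanism is that of the St Petersburg game, which obeys a weak law of large numbers but no strong law~\cite{CR61}. Informally, a vertex that arrives twice as early is half as likely to exist and ends up twice as large. Hence many dyadic ranges of degrees, say $R$ of them, contribute equally to the condensate, and a single vertex outweighs them all with probability about $1/R$. The membership of the condensate is renewed again and again. We see $k$ hubs infinitely often when the number of renewals makes up for the probability $R^{-k}$.
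\smallskip

As in~\cite{DMM,MMS,BMMU}, we embed the model into continuous time using Yule processes. In~\cite{BMMU} the birth times form an independent Poisson process. Here they are generated by the tree itself, and in the condensation phase there is no Malthusian parameter, so the limit theory of Nerman~\cite{Ner81} is not available. For Theorem~\ref{thm:A} we avoid the birth times altogether, by a measure-preserving exchange of subtrees. For Theorem~\ref{thm:B} we show that they are given, up to $o(1)$, by a concave function which is known much earlier. Concavity then replaces explicit asymptotics.

\subsection{Mathematical definition of the model}

Let $\mu$ be a probability measure on $(0,1)$ with essential supremum one, and let $(W_i)_{i\ge1}$ be i.i.d.\ with law $\mu$. We write $S_i(n)$ for the degree of vertex $i$ when the tree has $n$ vertices. We start from a single vertex with $S_1(1)=1$. Given the weights and the tree on $n$ vertices, vertex $n+1$ is joined to vertex $i\le n$ with probability
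\[
\frac{W_iS_i(n)}{\sum_{j\le n}W_jS_j(n)}.
\]
The degrees sum to $2n-1$. We denote them in decreasing order by $S^{(1)}(n)\ge S^{(2)}(n)\ge\cdots$, and we put
\[
\omega=1-\int\frac{x}{1-x}\,\mu(\dd x)\in[-\infty,1).
\]
The \emph{condensation phase} is the case $\omega>0$. Part (i) below is known, and the other parts follow from it, see Appendix~\ref{app:basic}.

\begin{proposition}[Basic properties]\label{prop:basic}
Let $\omega^+=\max(\omega,0)$. Almost surely:
\begin{itemize}[leftmargin=*]
\item[(i)] The measures $\frac1n\sum_{i\le n}S_i(n)\delta_{W_i}$ converge weakly, and the limit gives mass $\omega^+$ to the point~$1$.
\item[(ii)] For each fixed $i$ we have $S_i(n)/n\to0$.
\item[(iii)] For each fixed $k$ we have $\limsup_n\frac1n\big(S^{(1)}(n)+\dots+S^{(k)}(n)\big)\le\omega^+$.
\end{itemize}
\end{proposition}

\subsection{Main results}

By (iii) there are no hubs outside the condensation phase. Our first result needs no assumption on $\mu$.

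\begin{theorem}\label{thm:A}
For every $\mu$, we have $S^{(1)}(n)/n\to0$ in probability as $n\to\infty$.
\end{theorem}

The second result concerns distributions in the Weibull and Gumbel extreme value classes. The precise assumptions are in Section~\ref{sec:setting}. Let
\begin{equation}\label{eq:L}
L(t)=-\log\int\e^{-(1-x)t}\mu(\dd x),\qquad R(t)=\frac{t}{L(t)}.
\end{equation}

\begin{theorem}[$K$-hub theorem]\label{thm:B}
Suppose that $\omega>0$. Under Assumption~\ref{W} (Weibull) let $K=1$. Under Assumption~\ref{G} (Gumbel) let
\begin{equation}\label{eq:K}
K=\max\Big\{k\ge0\colon\int_1^\infty\frac{\dd t}{\sqrt t\,R(t)^k}=\infty\Big\}.
\end{equation}
Then, almost surely, for every $k\ge1$,
\[
\limsup_{n\to\infty}\frac{S^{(k)}(n)}{n}=
\begin{cases}\omega/k&\text{if }k\le K,\\0&\text{if }k>K.\end{cases}
\]
Moreover, if $1\le k\le K$ and $p_1\ge\dots\ge p_k>0$ sum to $\omega$, then $(p_1,\dots,p_k)$ is almost surely a limit point of $\frac1n(S^{(1)}(n),\dots,S^{(k)}(n))$.
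\end{theorem}

In the Gumbel case with exponent $\varrho$, formula \eqref{eq:K} gives $K=\lfloor(1+\varrho)/2\rfloor$ whenever $\varrho$ is not an odd integer. For the standard examples in Appendix~\ref{app:examples} it gives this value for all $\varrho$. If $K\ge1$, the two theorems together show that the limit points of $S^{(1)}(n)/n$ fill the interval $[0,\omega]$, because this sequence moves in steps of size $O(1/n)$.

\section{The process in continuous time}

Let $(Y_i)_{i\ge1}$ be independent Yule processes of rate one, started from one individual and independent of the weights. We call $(W_i,Y_i)$ the \emph{mark} of vertex $i$ and write $\eps_i=1-W_i$. Put $\tau_1=0$ and
\[
Z_i(t)=Y_i\big(W_i(t-\tau_i)\big)\one_{t\ge\tau_i},
\]
where $\tau_{n+1}$ is the first time after $\tau_n$ at which one of $Z_1,\dots,Z_n$ jumps. Vertex $n+1$ is a child of the vertex whose process jumped. This realises the tree, with $S_i(n)=Z_i(\tau_n)$. Let $M(t)$ be the number of vertices at time $t$, let $Z^{(k)}(t)$ be the $k$-th largest degree, and let $(\cF_t)$ be the natural filtration of the weighted tree.

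It is classical that $\e^{-u}Y_i(u)$ converges to a standard exponential variable. Let $a_i>0$ and $A_i$ be the infimum and the supremum of this martingale, so that
\begin{equation}\label{eq:aA}
a_i\e^{W_i(t-\tau_i)}\le Z_i(t)\le A_i\e^{W_i(t-\tau_i)}\qquad(t\ge\tau_i).
\end{equation}
The variable $A_i$ has an exponential tail \cite[Section 3.1]{DMM}, hence $\max_{i\le n}A_i=O(\log n)$ almost surely. We fix $a_0>0$ with $\PP(a_1\ge a_0)\ge\frac12$. If $\omega>0$, then almost surely
\begin{equation}\label{eq:local}
\tau_n\sim\log n\qquad\text{and}\qquad\frac{M(t+r)}{M(t)}\to\e^r\quad\text{locally uniformly in }r,
\end{equation}
see Appendix~\ref{app:basic}. The letters $c,C$ denote deterministic positive constants that may change from line to line. In almost sure statements, the terms $o(\cdot)$ and $O(\cdot)$ may be random.

\subsection{Notation and setting}\label{sec:setting}

The first assumption is the one made in~\cite{DMM}.

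\begin{assumption}[Weibull]\label{W}
We have $\mu(1-\eps,1)=\eps^\alpha\ell(\eps)$, where $\alpha>1$ and $\ell$ is slowly varying at zero.
\end{assumption}

\begin{assumption}[Gumbel]\label{G}
We have $\mu(1-\eps,1)=\e^{-m(\eps)}$, where $m$ is twice continuously differentiable near zero and $m''$ is regularly varying at zero with index $-\varrho-2$, for some $\varrho>0$.
\end{assumption}

The function $L$ in \eqref{eq:L} is increasing and concave, with $L(0)=0$, $L'\le1$ and $L(t)=o(t)$. In the Gumbel case we write $\eps_i=f(z_i)$, where $f$ is non-increasing and the $z_i$ are i.i.d.\ standard exponential variables, which we include in the marks. Thus $f(z)=m^{-1}(z)$ for large $z$.

\begin{lemma}\label{lem:L}
The function $L$ is regularly varying with an index $\vartheta\in[0,1)$.
\begin{itemize}[leftmargin=*]
\item[(i)] In the Weibull case, $\e^{-L(t)}\sim\Gamma(1+\alpha)\mu(1-\frac1t,1)$. Hence $L(t)\sim\alpha\log t$ and $\vartheta=0$.
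\item[(ii)] In the Gumbel case, $\vartheta=\varrho/(1+\varrho)$ and $L(t)\le z+tf(z)$ for all $z>0$. The function $f$ is regularly varying with index $-1/\varrho$, and
\begin{equation}\label{eq:f}
f'(z)\sim-\frac{f(z)}{\varrho z},\qquad f''(z)\sim\frac{1+\varrho}{\varrho^2}\,\frac{f(z)}{z^2}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Karamata's Tauberian theorem \cite[Section 1.7]{BGT}. In (ii), integrating $m''$ twice gives $m'(\eps)\sim-\varrho m(\eps)/\eps$ and $m''(\eps)\sim\varrho(1+\varrho)m(\eps)/\eps^2$, which implies the claims on $f$. Let $h(t)=\inf_z(z+tf(z))$. The integral $\e^{-L(t)}=\int_0^\infty\e^{-z-tf(z)}\dd z$ lies between $\e^{-h(t)}$ and $(1+h(t))\e^{-h(t)}$, so $L\le h$ and $L\sim h$. The solution $z(t)$ of $z=tf(z)$ is regularly varying with index $\varrho/(1+\varrho)$, and $h(t)/z(t)\to\min_{x>0}(x+x^{-1/\varrho})$.
\end{proof}

In both cases $L(t)\ge\log t$ for large $t$, and $R$ is regularly varying with index $1-\vartheta>0$.

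\subsection{Results in continuous time}

The following two theorems hold under the assumptions of Theorem~\ref{thm:B}. They are proved in Section~\ref{sec:K}.

\begin{theorem}\label{thm:upper}
Almost surely, $Z^{(K+1)}(t)/M(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\le k\le K$, let $p_1,\dots,p_k>0$ sum to $\omega$, and let $\eta>0$. Almost surely there are arbitrarily large times $t$ at which $k$ distinct vertices $i_1,\dots,i_k$ satisfy $Z_{i_h}(t)\ge(1-\eta)p_hM(t)$ for all $h\le k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Degrees are constant between birth times, so $Z^{(k)}(t)/M(t)=S^{(k)}(n)/n$ for $n=M(t)$. Theorem~\ref{thm:upper} therefore settles the case $k>K$. For $k\le K$, Theorem~\ref{thm:lower} gives a subsequence along which $\liminf S^{(h)}(n)/n\ge p_h$ for all $h\le k$. By Proposition~\ref{prop:basic}(iii), these ratios then converge to $p_h$. Taking $p_h=\omega/k$ gives the lower bound on the limit superior, and Proposition~\ref{prop:basic}(iii) gives the upper bound.
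\end{proof}

\section{No hub in probability: Proof of Theorem~\ref{thm:A}}

We may assume $\omega>0$. The idea is to delay the birth of a hub by $l$ units of time. This divides its degree by about $\e^l$, and it can be done in about $\e^l$ times as many ways as it can be undone. If hubs had positive probability, every dyadic range of degrees would hold a positive share of the edges, which is impossible.

\subsection{Exchanging subtrees}

In this section we attach the i.i.d.\ marks to finite words $v$ of positive integers. The empty word is born at time $0$, and the word $vj$ is born at the $j$-th jump of $Z_v(t)=Y_v(W_v(t-b_v))\one_{t\ge b_v}$, where $b_v$ is the birth time of $v$. The resulting tree has the same law as before.

If neither of two words $v,v'$ is a prefix of the other, let $\Theta_{v,v'}$ exchange the marks of $vw$ and $v'w$ for all words $w$. This map preserves the law of the marks. It does not change $b_v$, $b_{v'}$, or any birth time outside the two subtrees.

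Fix $\delta>0$ and put $t_n=\tau_{\lfloor n/2\rfloor}$. For an integer $l\ge1$, call such a pair $(v,v')$ an \emph{$l$-pair} if
\[
b_{v'}-b_v\in(l,l+1],\qquad b_v\ge1,\qquad M(b_v)\le\e^2M(b_v-1).
\]
For an $l$-pair, $\Theta_{v,v'}$ does not change $M$ on $[0,b_v]$. So it preserves the value $M(b_v)$ and the property of being an $l$-pair. Call an $l$-pair \emph{admissible} if in addition
\begin{itemize}
\item[(a)] $Z_v(t_n-l-1)\ge\delta\e^{-l-4}n$, and
\item[(b)] the subtree of $v'$ has fewer than $n/2$ vertices at time $t_n+l+1$.
\end{itemize}
Let $N_l$ be the number of $i\le n$ with $S_i(n)\ge\delta\e^{-l-4}n$.

\begin{lemma}\label{lem:swap}
For each $l$, the sum of $1/M(b_v)$ over all admissible $l$-pairs has expectation at most $3\,\EE N_l$.
\end{lemma}

\begin{proof}
Apply $\Theta_{v,v'}$ to a configuration in which $(v,v')$ is admissible. The old subtree of $v$ is delayed and the old subtree of $v'$ is advanced, both by at most $l+1$. By (b), the new tree has fewer than $n$ vertices at the old time $t_n$. By (a), the word $v'$ has degree at least $\delta\e^{-l-4}n$ in the new tree at that time, and hence also when the new tree reaches size $n$. Since $\Theta_{v,v'}$ preserves the law, the expectation in question is at most
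\[
\EE\sum_{v'}\one\{Z_{v'}(\tau_n)\ge\delta\e^{-l-4}n\}\sum_{v\colon(v,v')\text{ is an $l$-pair}}\frac1{M(b_v)}.
\]
Fix $v'$ and put $b=b_{v'}-l-1$. In the inner sum $b_v\in[b,b+1)$, so the numbers $M(b_v)$ are distinct integers in $[M(b),\e^2M(b)]$. Their reciprocals sum to at most $3$.
\end{proof}

\subsection{Counting admissible pairs}

\begin{lemma}\label{lem:count}
Fix $l$. Almost surely for all large $n$, every $v$ with $Z_v(\tau_n)\ge\delta n$ belongs to at least $\e^lM(b_v)$ admissible $l$-pairs $(v,v')$.
\end{lemma}

\begin{proof}
Let $i=M(b_v)$. By Proposition~\ref{prop:basic}(ii), $i\to\infty$ with $n$, uniformly in such $v$. By \eqref{eq:local}, eventually $M(b_v)\le\e^2M(b_v-1)$ and $\tau_n-t_n\le1$, and the window $(b_v+l,b_v+l+1]$ contains $(\e-1+o(1))\e^li$ births.

The time a Yule process needs to grow from $\lceil\delta\e^{-l-4}n\rceil$ to $\lceil\delta n\rceil$ is a sum of independent exponential variables with rates of order $n$, and has mean $l+4+o(1)$. By Chernoff's bound it exceeds $l+2$ except with probability $\e^{-cn}$. So eventually this holds for the first $n$ vertices simultaneously. As $W_v\le1$, this gives (a).

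It remains to discard the words $v'$ in the window that descend from $v$ or violate (b). The size of the subtree of the $j$-th vertex, as a function of its age, is dominated by a Yule process of rate two. So almost surely this size is $O(\log j)$ at age $l+1$. In particular, only $O(\log i)$ words in the window descend from $v$. Among the words in the window that violate (b), consider those with no such ancestor in the window. Their subtrees are disjoint, so there are at most $2M(t_n+l+1)/n=O(1)$ of them. Each has $O(\log i)$ descendants in the window. Altogether we discard $o(i)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the two lemmas, for each fixed $l$,
\[
\PP\big(S^{(1)}(n)\ge\delta n\big)\le3\e^{-l}\,\EE N_l+o(1).
\]
For any $x,y>0$ we have
\begin{equation}\label{eq:layer}
\sum_{l\in\mathbb Z}x\e^{-l}\one\{y\ge x\e^{-l}\}\le2y.
\end{equation}
As the degrees sum to less than $2n$, this gives $\sum_l\e^{-l}N_l\le4\e^4/\delta$. Averaging over $1\le l\le l_0$ yields $\limsup_n\PP(S^{(1)}(n)\ge\delta n)\le12\e^4/(\delta l_0)$, and $l_0$ is arbitrary.
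\end{proof}

\section{$K$-hub theorem: Proof of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{sec:K}

From now on $\omega>0$, and Assumption~\ref{W} or~\ref{G} holds. In Sections~\ref{sub:moments} and~\ref{sub:predict} we show that birth times can be predicted. Given the prediction, the degrees of the relevant vertices are essentially independent. We use this to prove Theorem~\ref{thm:upper} in Section~\ref{sub:upper}, and Theorem~\ref{thm:lower} in Sections~\ref{sub:attempts} to~\ref{sub:gumbel}.

\subsection{Moments}\label{sub:moments}

A unit of degree at a vertex of weight $x$ starts a Yule process of rate $x$, and each jump of this process founds an independent copy of the tree. Let $X_x(u)$ be the number of vertices produced in this way within time $u$. Given $\cF_s$, the increment $M(t)-M(s)$ is a sum of $2M(s)-1$ independent variables, of which $Z_i(s)$ have the law of $X_{W_i}(t-s)$.

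Let $c_0\in(0,1)$ be such that $\int_0^\infty\e^{-(1-c_0)L(r)}\dd r<\infty$. We may take any $c_0<1-1/\alpha$ in the Weibull case, and any $c_0<1$ in the Gumbel case.

\begin{lemma}\label{lem:moments}
Uniformly in $x\in(0,1)$:
\begin{itemize}[leftmargin=*]
\item[(i)] $\EE X_x(u)^2\le C\e^{2u}$ for all $u\ge0$;
\item[(ii)] $\EE X_x(u)=(\omega^{-1}+o(1))\e^{xu}+O(\e^{u-c_0L(u)})$ as $u\to\infty$.
\end{itemize}
Moreover, $\EE M(u)\le\e^{u-(1-o(1))L(u)}$.
\end{lemma}

\begin{proof}
Let $U(\dd r)=\EE\sum_i\e^{-\tau_i}\delta_{\tau_i}(\dd r)$. Counting generation by generation, $U=\sum_{j\ge0}\kappa^{*j}$, where $\kappa$ has density $\EE[W_1\e^{-\eps_1r}]\le\e^{-L(r)}$ on $(0,\infty)$ and total mass $1-\omega$. So $U$ has total mass $1/\omega$.

(i) Given the Yule process $Y(x\,\cdot)$ of the unit, the mean of $X_x(u)$ is
\begin{equation}\label{eq:condmean}
\int_{[0,u]}\big(Y(x(u-r))-1\big)\e^r\,U(\dd r),
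\end{equation}
which is at most $\omega^{-1}\e^u\sup_r\e^{-r}Y(r)$. With $V(u)=\operatorname{Var}M(u)$, it follows that
\[
\EE X_x(u)^2\le C\e^{2u}+\int_0^ux\e^{xr}V(u-r)\,\dd r.
\]
The quantity $V^*=\sup_{u\le u_1}\e^{-2u}V(u)$ is finite for each $u_1$, by comparison with a Yule process of rate two. As $M(u)-1$ has the law of $X_{W_1}(u)$, we get $V^*\le C+V^*\EE[W_1/(2-W_1)]$. The last expectation is less than one, so $V^*$ is bounded uniformly in $u_1$. This proves (i).

(ii) Let $\beta=c_0L(u)/u\le1$. By concavity, $\beta r\le c_0L(r)$ for $r\le u$. Dominated convergence gives $\int_0^u\e^{\beta r}\kappa(\dd r)\to1-\omega$, and therefore $\int_{[0,u]}\e^{\beta r}U(\dd r)\to1/\omega$. In particular,
\begin{equation}\label{eq:EM}
\EE M(u)=\int_{[0,u]}\e^rU(\dd r)\le\e^{(1-\beta)u}\int_{[0,u]}\e^{\beta r}U(\dd r)\le C\e^{u-c_0L(u)}.
\end{equation}
By \eqref{eq:condmean}, $\EE X_x(u)=\e^{xu}\int_{[0,u]}\e^{(1-x)r}U(\dd r)-\EE M(u)$. This proves (ii) for $x\ge1-\beta$. For smaller $x$, both $\EE X_x(u)$ and $\e^{xu}$ are $O(\e^{u-c_0L(u)})$, by monotonicity in $x$.

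In the Gumbel case the last claim follows from \eqref{eq:EM}. In the Weibull case, note that among $j$ numbers with sum $r$ one is at least $r/j$. So the density of $\kappa^{*j}$ at $r$ is at most $j(1-\omega)^{j-1}\e^{-L(r/j)}$. By regular variation, $\e^{-L(r/j)}\le Cj^C\e^{-L(r)}$. Hence $U$ has density at most $C\e^{-L(r)}$ on $(0,\infty)$, and $\EE M(u)\le C\e^{u-L(u)}$.
\end{proof}

\subsection{Predicting the birth times}\label{sub:predict}

For an integer $s$, define the $\cF_s$-measurable function
\[
\widehat M_s(t)=\frac1\omega\sum_{i\le M(s)}Z_i(s)\,\e^{W_i(t-s)},\qquad t\in\mathbb R.
\]

\begin{proposition}\label{prop:clock}
Almost surely, the following hold.
\begin{itemize}[leftmargin=*]
\item[(i)] $\log M(t)=t-(1+o(1))L(t)$. Equivalently, $\tau_i=\log i+(1+o(1))L(\log i)$.
\item[(ii)] $M(t)\sim\widehat M_s(t)$ as $s\to\infty$, uniformly for $t\in[2s,Bs]$, for every fixed $B$. In the Weibull case there is a constant $\gamma>0$ such that this holds uniformly for $t\in[2s,s^{1+\gamma}]$.
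\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the lower bound in (i).} Let $t$ be a large integer and $T=L(t)$. Since
\[
\e^{-T}=\EE\,\e^{-\eps_1t}\le\e^{-2T}+\sum_{j=1}^{\lceil2T\rceil}\e^{1-j}\,\PP(\eps_1t\le j),
\]
there is $j\ge1$ with $\PP(\eps_1t\le j)\ge c\,\e^{j-T}/T$. Put $n=\lceil T^3\e^{T-j}\rceil$, so that $n\ge cT^2$. Except with probability $\e^{-cT^2}$, some $i\le n$ has $\eps_it\le j$ and $a_i\ge a_0$. These probabilities are summable in $t$. Hence, by \eqref{eq:aA}, almost surely for all large $t$,
\begin{equation}\label{eq:lowerM}
2M(t)\ge a_0\,\e^{t-j-\tau_n},\qquad\text{where }\log n\le T-j+4\log T.
\end{equation}
As $\tau_n\sim\log n$, this gives $M(t)\ge\e^{t-(1+o(1))L(t)}$. Real $t$ follow by monotonicity.

\emph{Step 2: concentration.} By Lemma~\ref{lem:moments} and Chebyshev's inequality, for $t\ge s$,
\[
\PP\big(|M(t)-\EE[M(t)\mid\cF_s]|>\e^{t-s/4}\big)\le C\e^{-3s/2}\,\EE M(s)\le C\e^{-s/2}.
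\]
Choose $\gamma\in(0,c_0)$ with $L(s^{1+\gamma})=o(s)$. By the Borel--Cantelli lemma and Step~1, almost surely
\begin{equation}\label{eq:conc}
M(t)\sim\EE[M(t)\mid\cF_s]\qquad\text{uniformly for }t\in[s,s^{1+\gamma}]\cap\tfrac1s\mathbb Z.
\end{equation}

\emph{Step 3: the upper bound in (i).} Let $s_j=\lceil L^{-1}(j)\rceil$. Then $s_{j+1}\le Cs_j$ by Lemma~\ref{lem:L}. By Markov's inequality, eventually $M(s_j)\le j^2\,\EE M(s_j)\le\e^{s_j-(1-o(1))j}$. For $t\in[s_j,s_{j+1}]$, \eqref{eq:conc} and Lemma~\ref{lem:moments}(i) give $M(t)\le CM(s_j)\e^{t-s_j}$. This proves (i).

\emph{Step 4: proof of (ii).} By Lemma~\ref{lem:moments}(ii), for $t\ge2s$,
\[
\EE[M(t)\mid\cF_s]=(1+o(1))\widehat M_s(t)+O\big(M(s)\e^{t-s-c_0L(t-s)}\big).
\]
By (i), the last term divided by $M(t)$ is at most
\[
\exp\big((1+o(1))L(t)-L(s)-c_0L(t-s)\big).
\]
In the Weibull case the exponent is at most $(\gamma-c_0+o(1))L(s)$ for $t\le s^{1+\gamma}$. In the Gumbel case, with $t=xs$, it equals $(x^\vartheta-1-c_0(x-1)^\vartheta+o(1))L(s)$. The bracket is negative, uniformly for $x\in[2,B]$, once $c_0$ is close enough to one. So (ii) holds on the grid in \eqref{eq:conc}. It extends to all $t$, since $M$ is increasing and $\log\widehat M_s$ is $1$-Lipschitz.
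\end{proof}

The function $\log\widehat M_s$ is smooth and convex, with slope in $(0,1)$. Let $\Phi_s\colon\mathbb R\to\mathbb R$ be its inverse. Then \emph{$\Phi_s$ is concave and $\Phi_s'>1$}. Let $\cG_s$ be the $\sigma$-field generated by the marks of the vertices $i\le\e^{2s}$. The event $\{M(s)\le\e^{2s}\}$ belongs to $\cG_s$, and on this event $\Phi_s$ is determined by these marks.

\begin{corollary}\label{cor:predict}
Fix $B\ge2$. Almost surely, $\Phi_s(\log i)=\tau_i+o(1)$ as $s\to\infty$, uniformly for $3s\le\log i\le4Bs$, and in the Weibull case also for $3s\le\log i\le s^{1+\gamma/2}$.

Moreover, there are constants $0\le c_1<C_1$, with $c_1>0$ in the Gumbel case, such that almost surely for all large $s$ we have $M(s)\le\e^{2s}$ and
\begin{equation}\label{eq:regular}
y\le\Phi_s(y)\le y+2L(y),\qquad1+\frac{c_1}{R(s)}\le\Phi_s'(y)\le1+\frac{C_1}{R(s)}\qquad\text{for }y\in[4s,2Bs].
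\end{equation}
\end{corollary}

\begin{proof}
For fixed $r\in\mathbb R$, Proposition~\ref{prop:clock}(ii) and \eqref{eq:local} give $\log\widehat M_s(\tau_i+r)=\log i+r+o(1)$. This proves the first claim. By Proposition~\ref{prop:clock}(i), the concave function $\Phi_s(y)-y$ is then asymptotic to $L(y)$, uniformly on $[3s,4Bs]$. Its slope at $y$ lies between the slopes of its chords over $[y,2y]$ and $[3s,y]$. These are $(2^\vartheta-1+o(1))L(y)/y$ and at most $(1+o(1))L(y)/s$, respectively.
\end{proof}

We call $s$ \emph{regular} if $M(s)\le\e^{2s}$ and \eqref{eq:regular} holds. This event belongs to $\cG_s$. All conditional probabilities given $\cG_s$ are computed on it, with $s$ large. We write $\Phi=\Phi_s$ and $R=R(s)$, and we call $\sigma_i=\Phi(\log i)$ the \emph{predicted birth time} of vertex $i$. The marks of the vertices with $\log i\ge3s$ are independent of $\cG_s$, and hence of the predictions.

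\subsection{At most $K$ hubs: Proof of Theorem~\ref{thm:upper}}\label{sub:upper}

Put $k=K+1$ and fix $\delta\in(0,1)$. Call $i$ a hub at time $t$ if $Z_i(t)\ge\delta M(t)$. Let $t_0=2^j$ and $T=L(t_0)$. We show that almost surely, for all large $j$, there is no time in $[t_0,2t_0]$ with $k$ hubs.
\smallskip

\emph{Step 1: locating the hubs.} As $L(2t_0)\le2T$, eventually $M(t)\ge\e^{t-5T/2}$ on $[t_0,2t_0]$. By \eqref{eq:aA}, a hub at such a time satisfies
\[
\tau_i+\eps_i(t-\tau_i)\le\tfrac52T+\log(A_i/\delta).
\]
Since $A_i=O(1+\tau_i)$, it follows that $\log i\le3T$ and $\eps_i\le3T/t_0$. For $\lambda>0$, Markov's inequality gives
\[
\PP(\eps_1\le3T/t_0)\le\e^{3\lambda T-L(\lambda t_0)}=\e^{(3\lambda-\lambda^\vartheta+o(1))T}.
\]
Taking $\lambda$ small, this is at most $\e^{-c_2T}$ for some $c_2\in(0,1)$. Put $s=\lfloor c_2T/8\rfloor$. By the Borel--Cantelli lemma, eventually no vertex with $\log i<4s$ has $\eps_i\le3T/t_0$. So all hubs belong to
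\[
\cI=\{i\colon4s\le\log i\le3T\}.
\]
We use Corollary~\ref{cor:predict} with $B$ so large that $2Bs\ge4T$. Note that $R=R(s)$ is of the same order as $R(T)$, and that $T^c\le R\le T/8$.

For $r\in\{0,\dots,k\}$, let $\cJ_r$ be the set of $i\equiv r\pmod{k+1}$ with $4s\le\log i\le4T$. Define
\[
v_i(t)=\e^{W_i(t-\sigma_i)}\one\{\eps_i\le3T/t_0\},\qquad
\Sigma_r(t)=\e^{t-3T}+\sum_{i\in\cJ_r}a_iv_i(t).
\]
By \eqref{eq:aA} and Corollary~\ref{cor:predict}, eventually $\Sigma_r(t)\le3M(t)$ on $[t_0,2t_0]$, and every hub satisfies $A_iv_i(t)\ge\delta\Sigma_r(t)/4$. Any $k$ hubs miss one of the $k+1$ residue classes. It therefore suffices to fix $r$ and to exclude the event
\begin{equation}\label{eq:bad}
\text{for some $t\in[t_0,2t_0]$, at least $k$ vertices of $\cI\setminus\cJ_r$ have }A_iv_i(t)\ge\tfrac\delta4\Sigma_r(t).
\end{equation}

\emph{Step 2: a lower bound on $\Sigma_r$.} Let $P_t(x)=\sum_{i\in\cI}\PP(v_i(t)\ge x\mid\cG_s)$. We claim that, with conditional probability at least $1-\e^{-T}$,
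\begin{equation}\label{eq:crowd}
P_t(x)\le T^{-2}+\frac{C\,\Sigma_r(t)}{Rx}\qquad\text{for all }t\in[t_0,2t_0]\text{ and }x>0.
\end{equation}
The nonzero values of $v_i(t)$ lie in $[1,\e^{2t_0}]$, and $\log v_i$ is increasing and $1$-Lipschitz. So it suffices to treat integer $t$ and integer values of $\log x\in[0,2t_0]$, with $P_t(x)\ge T^{-2}$.

Let $l\in[R/2,R]$ be an integer. If $i\in\cI$ and $i'\in[i\e^l,(i+1)\e^l)$, then $\log i'\le4T$, and \eqref{eq:regular} gives $\sigma_{i'}-\sigma_i\le l+C$. Hence
\[
\PP\big(v_{i'}(t)\ge x\e^{-l-C}\mid\cG_s\big)\ge\PP\big(v_i(t)\ge x\mid\cG_s\big).
\]
These intervals are disjoint, and each contains at least $c\e^l$ elements of $\cJ_r$. So the number of $i'\in\cJ_r$ with $a_{i'}\ge a_0$ and $v_{i'}(t)\ge x\e^{-l-C}$ is a sum of independent indicators with mean at least $c\e^lP_t(x)\ge T^2$. By Chernoff's bound, it is at least half its mean except with probability $\e^{-T^2/8}$. As $\log t_0\le T$, there are at most $\e^{3T}$ triples $(t,x,l)$, and we may take a union bound. Summing over $l$ with \eqref{eq:layer} gives $\Sigma_r(t)\ge cRxP_t(x)$, as claimed.
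\smallskip

\emph{Step 3: discretising time.} Condition also on the marks in $\cJ_r$, and assume \eqref{eq:crowd}. The function $\log\Sigma_r$ is convex, with slope in $[1-3T/t_0,1]$. We can therefore cut $[t_0,2t_0]$ into at most $5\sqrt T$ intervals of length at most $t_0/\sqrt T$, on each of which the slope varies by at most $\sqrt T/t_0$. On each interval, $\log\Sigma_r$ lies at most $1$ below its chord. Each $\log(A_iv_i)$ is affine or equal to $-\infty$. So if $A_iv_i\ge\delta\Sigma_r/4$ somewhere in the interval, then $A_iv_i\ge\delta\Sigma_r/12$ at one of its endpoints.

Since $A_i$ is independent of $v_i$, \eqref{eq:crowd} shows that the expected number of $i\in\cI\setminus\cJ_r$ with this property at a given endpoint is at most
\[
T^{-2}+\frac{12C\,\EE A_1}{\delta R}\le\frac{C'}R.
\]
These vertices have independent marks. Hence the conditional probability of \eqref{eq:bad} given $\cG_s$ is at most
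\[
\e^{-T}+5\sqrt T\,(2C'/R)^k\le\e^{-T}+C\sqrt T\,R(T)^{-k}.
\]
In the Weibull case $k=2$ and $T$ is of order $j$, so this is $O(j^{-3/2}\log^2j)$. In the Gumbel case the ratio of consecutive values of $T$ tends to $2^\vartheta>1$. By regular variation, the bound is then summable if $\int^\infty T^{-1/2}R(T)^{-k}\dd T<\infty$, which holds for $k=K+1$. The Borel--Cantelli lemma completes the proof.\qed

\subsection{Attempts to create $k$ hubs}\label{sub:attempts}

We turn to Theorem~\ref{thm:lower}. Fix $k\le K$, the numbers $p_h$, and $\eta\in(0,1)$. An \emph{attempt} at scale $s$ consists of a time $t$, a level $x$, and $k$ disjoint sets of vertices with $4s\le\log i\le Bs$, all chosen in a $\cG_s$-measurable way. We will always have $t/s\to\infty$. A vertex $i$ in the $h$-th set is \emph{tuned} if $W_i\ge\frac12$ and
\[
p_hx\le\e^{-u}Y_i(u)\,\e^{W_i(t-\sigma_i)}\le(1+\eta)p_hx\qquad\text{for all }u\ge u_0.
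\]
Recall that $\e^{-u}Y_i(u)$ converges to an exponential variable. So for every constant $C$ we can choose $u_0$ and $c>0$ such that, given $\cG_s$ and $W_i\ge\frac12$,
\begin{equation}\label{eq:tune}
|W_i(t-\sigma_i)-\log x|\le C\quad\Longrightarrow\quad i\text{ is tuned with probability at least }c.
\end{equation}

Suppose that at arbitrarily large scales some attempt has tuned vertices $i_1,\dots,i_k$, one in each set, and that
\begin{equation}\label{eq:rest}
\sum_{i\notin\{i_1,\dots,i_k\}\colon\tau_i\le t/2}A_i\e^{W_i(t-\tau_i)}\le2\eta x+o(M(t)).
\end{equation}
By Corollary~\ref{cor:predict}, $Z_{i_h}(t)\ge(1-o(1))p_hx$. By Proposition~\ref{prop:clock}(ii), applied at time $\lfloor t/2\rfloor$,
\[
\omega M(t)\sim\omega\widehat M_{\lfloor t/2\rfloor}(t)\le(1+o(1))\big((1+\eta)\omega+2\eta\big)x+o(M(t)).
\]
Hence $Z_{i_h}(t)/M(t)\ge p_h/(1+\eta+2\eta/\omega)-o(1)$. As $\eta$ is arbitrary, Theorem~\ref{thm:lower} follows. To find such attempts we use a second moment estimate.

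\begin{lemma}\label{lem:select}
Let $(\xi_i)$ be independent random elements, and let $\cI_{j,h}$, for $j\le J$ and $h\le k$, be disjoint finite sets of indices. Let the event $E_i$ and the variables $X_{i,j}\ge0$ depend only on $\xi_i$. Suppose that, for some $q\in(0,1]$ and all $j,h$,
\[
\sum_{i\in\cI_{j,h}}\PP(E_i)\ge q\qquad\text{and}\qquad\sum_i\EE X_{i,j}\le\tfrac12.
\]
Then, with probability at least $4^{-k-1}\min(1,Jq^k)$, there are $j$ and $i_h\in\cI_{j,h}$ such that $E_{i_1},\dots,E_{i_k}$ occur and $\sum_{i\notin\{i_1,\dots,i_k\}}X_{i,j}\le1$.
\end{lemma}

\begin{proof}
Shrinking the sets, we may assume that $\sum_{i\in\cI_{j,h}}\PP(E_i)\le2$. Let $N$ count the tuples $(j,i_1,\dots,i_k)$ for which all $E_{i_h}$ occur, and let $N'\le N$ count those which also satisfy the last condition. By independence and Markov's inequality, $\EE N'\ge\frac12\EE N\ge\frac12Jq^k$. Also $\EE N^2\le(\EE N)^2+3^k\EE N$. Now use $\PP(N'\ge1)\ge(\EE N')^2/\EE N^2$.
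\end{proof}

In the next two sections, $\delta>0$ is a small constant chosen last. The constants $C$ do not depend on it.

\subsection{Proof of Theorem~\ref{thm:lower} in the Weibull case}

Here $k=1$, and we take $B=16$. There is no room to lose an unbounded factor, so we first select suitable scales.

By Proposition~\ref{prop:clock}(i), the tail sums $I(y)=\sum_{\log i\ge y}\e^{-\tau_i}$ satisfy $I(y)=y^{1-\alpha+o(1)}$. Hence the nonnegative numbers $d_j=\log(I(2^j)/I(2^{j+1}))$ have Ces\`aro limit $d=(\alpha-1)\log2>0$. We claim that there are infinitely many $j$ with
\[
d_j\ge d/2\qquad\text{and}\qquad d_{j-1},d_{j-2}\le3d.
\]
Indeed, the first inequality holds infinitely often. If the claim failed, we could start from such a $j$ and repeatedly step back by one or two to an index $l$ with $d_l>3d$. The average of $d_1,\dots,d_j$ would then be at least $3d/2-o(1)$, a contradiction. Taking $s=2^{j-4}$, we obtain a deterministic $C_2$ such that almost surely
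\begin{equation}\label{eq:goodI}
I(4s)\le C_2\big(I(16s)-I(32s)\big)\qquad\text{for infinitely many }s.
\end{equation}

We next make this condition $\cG_s$-measurable. Choose $\alpha'<\alpha$ with $(1+\gamma/2)(\alpha'-1)>\alpha-1$. For $\log i>s^{1+\gamma/2}$, redefine $\sigma_i=\log i+\alpha'\log\log i$. Then $\sigma_i\le\tau_i+o(1)$ uniformly for all $i$ with $\log i\ge4s$. Put $\widehat I(y)=\sum_{\log i\ge y}\e^{-\sigma_i}$. By the choice of $\alpha'$, the terms with $\log i>s^{1+\gamma/2}$ are negligible in $I(y)$ and $\widehat I(y)$ for $y\in[4s,32s]$. So $\widehat I(y)\sim I(y)$ there, by Corollary~\ref{cor:predict}. Call $s$ \emph{good} if it is regular and
\[
\widehat I(4s)\le2C_2\big(\widehat I(16s)-\widehat I(32s)\big).
\]
This event belongs to $\cG_s$, and by \eqref{eq:goodI} it occurs infinitely often. Since $y-\Phi(y)$ is decreasing, a good $s$ satisfies
\begin{equation}\label{eq:goodhat}
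\widehat I(4s)\le Cs\,\e^{y_0-\Phi(y_0)}\qquad\text{for all }y_0\le16s.
\end{equation}

At a good scale we make one attempt for each integer $y_0\in[8s,16s)$. Its set of vertices is $\{i\colon y_0\le\log i<y_0+1\}$, and its time and level are given by
\[
\e^{-L(t)}=\delta\e^{-y_0}/s,\qquad x=\e^{t-\Phi(y_0)}.
\]
In particular, $t=\e^{(1+o(1))y_0/\alpha}$. A vertex of this set with $\eps_i\le1/t$ satisfies the hypothesis of \eqref{eq:tune}. By Lemma~\ref{lem:L}(i), the expected number of tuned vertices is at least $c\,\e^{y_0}\e^{-L(t)}=c\delta/s$. On the other hand, \eqref{eq:goodhat} and the regular variation of $\e^{-L}$ give
\begin{align*}
\sum_{\log i\ge4s,\ \sigma_i\le t/2+1}\EE\big[A_i\e^{W_i(t-\sigma_i)}\mid\cG_s\big]
&\le C\e^{t-L(t/3)}\,\widehat I(4s)\\
&\le C\e^{t-L(t)}s\,\e^{y_0-\Phi(y_0)}=C\delta x.
\end{align*}
Choose $\delta$ with $C\delta\le\eta/2$. We apply Lemma~\ref{lem:select} conditionally on $\cG_s$, with $J=8s$ and $q=c\delta/s$, and with $X_{i,j}$ equal to $A_i\e^{W_i(t-\sigma_i)}/(\eta x)$ for the vertices in this sum. With conditional probability bounded away from zero, some attempt has a tuned vertex, and the other terms $A_i\e^{W_i(t-\sigma_i)}$ of the sum total at most $\eta x$.

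Call this event $H_s$. For each $s_0$, the conditional probability of $\bigcup_{s'\ge s_0}H_{s'}$ given $\cG_s$ is bounded away from zero along the good $s$. By L\'evy's zero-one law this union has probability one. So $H_s$ occurs infinitely often almost surely.

To obtain \eqref{eq:rest}, it remains to bound the vertices with $\log i<4s$. By the Borel--Cantelli lemma, eventually they all have $\eps_i\ge\e^{-5s/\alpha}$, and hence $\eps_it\ge\e^{2s/\alpha}$ for every attempt. Their contribution is at most $\exp(t+O(s)-\e^{2s/\alpha})=o(x)$.\qed

\subsection{Proof of Theorem~\ref{thm:lower} in the Gumbel case}\label{sub:gumbel}

We first remove the vertices born late.

\begin{lemma}\label{lem:late}
There is a constant $B_0\ge1$ such that, almost surely,
\[
\sum_{\log i>B_0L(t),\ \tau_i\le t/2}A_i\e^{W_i(t-\tau_i)}=o(M(t)).
\]
\end{lemma}

\begin{proof}
Up to doubling $B_0$, it suffices to consider integer $t$. Put $T=L(t)$. Inserting Proposition~\ref{prop:clock}(i) into \eqref{eq:lowerM} gives $M(t)\ge\e^{t-T-2L(T)}$ eventually.

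Fix $c_3\in(2^\vartheta-1,1)$. For large $i$ we have $\tau_i\ge\rho_i:=\log i+c_3L(\log i)$, so we may replace $\tau_i$ by $\rho_i$ in the sum. If $\rho_i\le t/2$, concavity gives
\[
L(t)-L(t-\rho_i)\le L(2\rho_i)-L(\rho_i)=(2^\vartheta-1+o(1))L(\log i).
\]
The expectation of the modified sum is therefore at most
\[
C\e^{t-T}\sum_{\log i>B_0T}i^{-1}\e^{-cL(\log i)}\le\e^{t-T-cL(B_0T)/2}.
\]
As $L(B_0T)\sim B_0^\vartheta L(T)$, this is at most $\e^{t-T-4L(T)}$ if $B_0$ is large. Since $\e^{-L(T)}$ is summable in $t$, Markov's inequality shows that the sum is eventually at most $\e^{t-T-3L(T)}$.
\end{proof}

Fix $b\ge5$ with $\varrho(b/5)^{1/\varrho}>2+\varrho$, and an integer $B\ge2b(2+\varrho)B_0$. By Lemma~\ref{lem:L},
\begin{equation}\label{eq:orders}
R=s^{1/(1+\varrho)+o(1)}\qquad\text{and}\qquad f(s)=s^{-1/\varrho+o(1)}=o(1/R).
\end{equation}

\emph{Step 1: choosing times and levels.} Put $D=\log(R\sqrt s/\delta)$, so that $0\le D=O(\log s)$. For a time $t$, let
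\[
\phi(y,z)=(1-f(z))(t-\Phi(y)),\qquad g(y)=\phi(y,y+D).
\]
Thus $W_i(t-\sigma_i)=\phi(\log i,z_i)$. Given $y_0\in[bs,2bs]$, we choose $t$ such that $g'(y_0)=0$, namely
\[
t=\Phi(y_0)+\frac{(1-f(y_0+D))\,\Phi'(y_0)}{|f'(y_0+D)|}\sim\frac{\varrho y_0}{f(y_0)},
\]
and we put $x=\e^{g(y_0)}$. By Lemma~\ref{lem:L}(ii) and \eqref{eq:regular},
\begin{equation}\label{eq:tx}
L(t)\le(1+\varrho+o(1))y_0,\qquad\log x\ge t-(1+\varrho+o(1))y_0.
\end{equation}
With $f$ and its derivatives evaluated at $y+D$, we have
\[
g''(y)=-f''\cdot(t-\Phi(y))+2f'\cdot\Phi'(y)-(1-f)\,\Phi''(y).
\]
By \eqref{eq:f}, there is $c_4>0$ such that
\begin{equation}\label{eq:gpp}
-C/s\le g''(y)\le-c_4/s+|\Phi''(y)|\qquad\text{on }[4s,2Bs].
\end{equation}
Call $y_0$ \emph{smooth} if $|\Phi'(y)-\Phi'(y_0)|\le c_4|y-y_0|/(2s)$ for all $y\in[4s,2Bs]$. By concavity and \eqref{eq:regular}, the integral of $|\Phi''|$ over this interval is at most $C_1/R$. By the Hardy--Littlewood maximal inequality, the points that are not smooth have Lebesgue measure at most $Cs/R=o(s)$. So we can choose $J\ge\sqrt s$ smooth points in $[bs,2bs]$ at mutual distance at least $\sqrt s$. For each of them, integrating \eqref{eq:gpp} twice gives
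\begin{equation}\label{eq:parabola}
-C\frac{(y-y_0)^2}s\le g(y)-\log x\le-c_4\frac{(y-y_0)^2}{4s}\qquad\text{on }[4s,2Bs].
\end{equation}
We make one attempt for each of these points. Its $k$ sets consist of the vertices with $\log i$ in the $k$ equal parts of $[y_0,y_0+\sqrt s)$.
\smallskip

\emph{Step 2: tuned vertices.} Let $i$ be in one of these sets and suppose that $z_i-\log i\in[D,D+1]$. This has probability at least $c\e^{-D}/i$. Since $\partial_z\phi$ is bounded in this range, \eqref{eq:parabola} gives $|\phi(\log i,z_i)-\log x|\le C$. By \eqref{eq:tune}, the expected number of tuned vertices in each set is at least
\[
q=c\sqrt s\,\e^{-D}=c\delta/R.
\]

\emph{Step 3: the competitors.} Consider the sum of $A_i\e^{W_i(t-\sigma_i)}$ over the vertices with
\begin{equation}\label{eq:main}
\log i\le Bs\qquad\text{and}\qquad5s<z_i\le\log i+3\log s.
\end{equation}
Fix such a pair of values $i,z$ and put $y=z-D$. Then $\log i$ and $y$ lie in $[4s,2Bs]$, and $\log i\ge y-3\log s$. By \eqref{eq:regular} and \eqref{eq:orders}, the function $-\phi(\cdot,z)$ has slope in $[1+c/R,1+C/R]$ on this interval. Since $\log s=o(R)$, it follows that
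\[
\e^{\phi(\log i,z)}\le C\e^{g(y)}\,\frac{\e^y}i\,\e^{-c(\log i-y)^+/R}.
\]
The sum of the right-hand side over all $i$ with $\log i\ge y-3\log s$ is at most $CR\,\e^{g(y)+y}$. We integrate against the density $\e^{-z}=\e^{-y-D}$ and use \eqref{eq:parabola}. The conditional expectation of the sum over \eqref{eq:main} is thus at most
\[
CR\,\e^{-D}\int_{4s}^{2Bs}\e^{g(y)}\dd y\le CR\,\e^{-D}\sqrt s\,x=C\delta x.
\]
Choose $\delta$ with $C\delta\le\eta/2$. By Lemma~\ref{lem:select}, with conditional probability at least
\begin{equation}\label{eq:success}
c\min\big(1,\sqrt s\,R(s)^{-k}\big),
\end{equation}
some attempt has a tuned vertex in each of its $k$ sets, and the other terms of the sum over \eqref{eq:main} total at most $\eta x$. This event belongs to $\cG_{Bs}$. Since $k\le K$ and $R$ is regularly varying, the sum of \eqref{eq:success} along $s=B^j$ diverges. By the conditional Borel--Cantelli lemma, the event occurs infinitely often almost surely.
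\smallskip

\emph{Step 4: the remaining vertices.} We verify \eqref{eq:rest}. By \eqref{eq:tx} and the choice of $B$, we have $B_0L(t)\le Bs$. So the vertices with $\log i>Bs$ contribute $o(M(t))$, by Lemma~\ref{lem:late}. Almost surely $z_i\le\log i+2\log\log i$ for all large $i$. Hence, for large $s$, every vertex with $\log i\le Bs$ that does not satisfy \eqref{eq:main} has $z_i\le5s$. For these vertices, the choice of $b$ gives
\[
\eps_i(t-\tau_i)\ge(1-o(1))f(5s)\,t\ge(2+\varrho)y_0.
\]
The sum $\sum_i\e^{-\tau_i}$ has mean $1/\omega$ and is therefore finite. So these vertices contribute $O(s)\,\e^{t-(2+\varrho)y_0}$, which is $o(x)$ by \eqref{eq:tx}. This proves \eqref{eq:rest}, and with it Theorem~\ref{thm:lower}.\qed

\section{Further discussion}

\subsection*{Related models}\

$\bullet$ In the restaurant of~\cite{BMMU} the number of tables grows linearly in continuous time. The exponents of the leading tables are then far apart, and one table dominates at typical times. In the tree the number of vertices grows exponentially, and the leading degrees are of the same order, see~\cite{DMM,MMS}. Domination becomes a rare event, and its frequency depends on the tail of $\mu$.
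\smallskip

$\bullet$ Dereich~\cite{Der16} describes the condensate in a variant with deterministic normalisation, where it is formed by a growing number of vertices. Freeman and Jordan~\cite{FJ20} obtain temporary hubs in a different model of preferential attachment with fitness. Neither result concerns the original attachment rule.

\subsection*{Open problems}

Theorem~\ref{thm:B} does not cover all weight distributions. For tails such as $\exp(-\e^{1/\eps})$ we expect $K=\infty$. For arbitrary $\mu$ we do not know whether $\limsup S^{(k)}(n)/n$ is always either $0$ or $\omega/k$.

In the Weibull case, our construction suggests that about $\log\log\log n$ vertices have been hubs by time $n$. A limit theorem for this number, and for the duration of each reign, would be the counterpart of the ageing problem posed in~\cite{BMMU}. Finally, our proofs use the branching structure, and do not apply when each new vertex brings several edges.

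\appendix

\section{Proof of Proposition~\ref{prop:basic}}\label{app:basic}

We use \cite[Theorem 2.1]{DMM} with $\beta=\gamma=1$, see also \cite{BCDR,DO14}. It states that there is $\lambda\ge1$, with $\lambda=1$ if $\omega>0$, such that almost surely
\[
\frac1n\sum_{i\le n}S_i(n)\delta_{W_i}\to\frac{\lambda}{\lambda-x}\,\mu(\dd x)+\omega^+\delta_1
\qquad\text{and}\qquad
\frac1n\sum_{i\le n}W_iS_i(n)\to\lambda.
\]
This contains (i). We can write $\tau_{n+1}-\tau_n=E_n/\sum_iW_iS_i(n)$ with i.i.d.\ standard exponential variables $E_n$. The series $\sum_n(E_n-1)/n$ converges almost surely. Hence
\[
\tau_{n'}-\tau_n=(\lambda^{-1}+o(1))\log(n'/n)+o(1)\qquad\text{as }n\to\infty,
\]
uniformly in $n'\ge n$. This proves \eqref{eq:local}.

By \eqref{eq:aA}, for each $\eta>0$ the vertices with $W_i\le1-\eta$ have degree at most $n^{1-\eta+o(1)}$ at time $n$, uniformly in $i$. This gives (ii). By (i), the total degree of the other vertices, divided by $n$, is asymptotically at most the limiting mass of $[1-\eta,1]$. This mass tends to $\omega^+$ as $\eta\downarrow0$, which gives (iii).\qed

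\section{Examples of weight distributions}\label{app:examples}

In both examples we use the identity $1-\omega=\int_1^\infty\mu(1-\frac1u,1)\,\dd u$.

\begin{example}[Weibull]
Let $\mu(1-\eps,1)=\eps^\alpha$. Condensation occurs if and only if $\alpha>2$. In that case, almost surely,
\[
\liminf_n\frac{S^{(1)}(n)}n=0,\qquad\limsup_n\frac{S^{(1)}(n)}n=\frac{\alpha-2}{\alpha-1},\qquad\lim_n\frac{S^{(2)}(n)}n=0.
\]
\end{example}

\begin{example}[Gumbel]
Let $\mu(1-\eps,1)=\exp(c(1-\eps^{-\varrho}))$ with $c,\varrho>0$. Assumption~\ref{G} holds, and for every $\varrho$ we have $\omega>0$ when $c$ is large. By the proof of Lemma~\ref{lem:L}, $R(t)$ is asymptotic to a constant multiple of $t^{1/(1+\varrho)}$. The integral in \eqref{eq:K} therefore diverges exactly when $k\le(1+\varrho)/2$, so that $K=\lfloor(1+\varrho)/2\rfloor$. The choice $c=1$ is the bounded Gumbel example of \cite[Appendix B]{BMMU}, and it condenses exactly when $\varrho>1$.
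\end{example}

\begin{thebibliography}{BMMU23}

\bibitem[BB01]{BB01}
G.~Bianconi and A.-L. Barab\'asi.
Bose--Einstein condensation in complex networks.
\emph{Phys. Rev. Lett.} 86:5632--5635, 2001.

\bibitem[BGT87]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[BMMU23]{BMMU}
J.~E. Bj\"ornberg, C.~Mailler, P.~M\"orters and D.~Ueltschi.
A two-table theorem for a disordered Chinese restaurant process.
arXiv:2303.12623, 2023.

\bibitem[BCDR07]{BCDR}
C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch.
First to market is not everything: an analysis of preferential attachment with fitness.
In \emph{Proc. 39th ACM Symposium on Theory of Computing}, 135--144, 2007.

\bibitem[CR61]{CR61}
Y.~S. Chow and H.~Robbins.
On sums of independent random variables with infinite moments and ``fair'' games.
\emph{Proc. Natl. Acad. Sci. USA} 47:330--335, 1961.

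\bibitem[Der16]{Der16}
S.~Dereich.
Preferential attachment with fitness: unfolding the condensate.
\emph{Electron. J. Probab.} 21, no.~3, 2016.

\bibitem[DMM17]{DMM}
S.~Dereich, C.~Mailler and P.~M\"orters.
Nonextensive condensation in reinforced branching processes.
\emph{Ann. Appl. Probab.} 27:2539--2568, 2017.

\bibitem[DO14]{DO14}
S.~Dereich and M.~Ortgiese.
Robust analysis of preferential attachment models with fitness.
\emph{Combin. Probab. Comput.} 23:386--411, 2014.

\bibitem[FJ20]{FJ20}
N.~Freeman and J.~Jordan.
Extensive condensation in a model of preferential attachment with fitness.
\emph{Electron. J. Probab.} 25, no.~68, 2020.

\bibitem[GL10]{GL10}
C.~Godr\`eche and J.~M. Luck.
On leaders and condensates in a growing network.
\emph{J. Stat. Mech.} P07031, 2010.

\bibitem[KLMS09]{KLMS}
W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova.
A two cities theorem for the parabolic Anderson model.
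\emph{Ann. Probab.} 37:347--392, 2009.

\bibitem[MMS21]{MMS}
C.~Mailler, P.~M\"orters and A.~Senkevich.
Competing growth processes with random growth rates and random birth times.
\emph{Stochastic Process. Appl.} 135:183--226, 2021.

\bibitem[Ner81]{Ner81}
O.~Nerman.
On the convergence of supercritical general (C-M-J) branching processes.
\emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.

\end{thebibliography}

\end{document}
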